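\documentclass{article}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\boost}{\mathrm{boost}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Attaining Wald's lower bound up to one observation\\ with tail likelihood ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
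Overshoot makes Wald's sequential probability ratio test (SPRT) inexact. Fischer and Ramdas remove it by boosting, which needs a prespecified level and comes with no bound on the distance to the optimal sample size. We instead replace the latest factor of the likelihood ratio by the likelihood ratio of a tail event. This improves any test supermartingale at all levels simultaneously, and it turns Ville's inequality into an equality for martingales that tend to zero. With Wald's thresholds, it gives a test that controls both errors at $\alpha,\beta$ and never stops later than Wald's approximate SPRT. If the log-likelihood ratio has a log-concave density, the expected sample size is within \emph{one observation} of Wald's lower bound, under both hypotheses and for all $\alpha,\beta$. The constant one is best possible. By contrast, two-sided boosting loses order $\delta^{-2}$ observations for Gaussian means at distance $\delta$. For i.i.d.\ data without log-concavity, we determine the smallest achievable worst-case gap to Wald's bound up to an absolute factor, and show that the same test attains it.
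\end{abstract}

\section{Introduction}

We start with i.i.d.\ observations $X_1,X_2,\ldots$ and the hypotheses $H_0:X_i\sim\Pb_0$ and $H_1:X_i\sim\Pb_1$, where $\Pb_0\neq\Pb_1$ are mutually absolutely continuous. Dependent data are treated later. Write
\[
L_t=\frac{d\Pb_1}{d\Pb_0}(X_t),\qquad Z_t=\log L_t,\qquad \Lambda_t=\prod_{i=1}^tL_i ,
\]
and let $I_1=\E_1[Z_1]$ and $I_0=-\E_0[Z_1]$ be the Kullback--Leibler divergences, assumed finite wherever they appear. Fix $\alpha\in(0,1)$ and $\beta\in[0,1-\alpha)$. A possibly randomized sequential test has \emph{levels} $(\alpha,\beta)$ if it stops and rejects $H_0$ with $\Pb_0$-probability at most $\alpha$, and stops and accepts $H_0$ with $\Pb_1$-probability at most $\beta$. Let $N_h=N_h(\alpha,\beta)$ be the infimum of the expected sample size under $\Pb_h$ over such tests. Wald's lower bound \cite{wald47} states that
\begin{equation}\label{eq:wald}
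N_1\geq W_1:=\frac{\kl(1-\beta,\alpha)}{I_1},\qquad N_0\geq W_0:=\frac{\kl(1-\alpha,\beta)}{I_0},
\end{equation}
where $\kl(p,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$.

\paragraph{Wald's approximate and conservative SPRTs}
The approximate SPRT stops at
\begin{equation}\label{eq:AB}
\tau_{\mathrm{approx}}=\inf\{t:\Lambda_t\notin(B,A)\},\qquad A=\frac{1-\beta}{\alpha},\quad B=\frac{\beta}{1-\alpha}.
\end{equation}
If $\Lambda_t$ hit the thresholds exactly, this test would have errors $\alpha,\beta$ and would attain \eqref{eq:wald}. With overshoot, neither is guaranteed. The conservative SPRT restores error control by using the wider interval $(\beta,1/\alpha)$. An SPRT whose errors are exactly $\alpha,\beta$ is optimal \cite{ww48}, but its thresholds are rarely available in closed form.

\paragraph{The boosted SPRT}
Fischer and Ramdas \cite{fr} truncate the test statistic at $1/\alpha$ and multiply each factor by a predictable boosting factor that restores its conditional mean. This requires only the conditional law of the next factor. Their Theorem~1 shows that, for a prespecified $\alpha$, the boosted version of any test supermartingale is valid and never stops later than the original. For $\beta>0$, their Theorem~6 and Proposition~8 give a test with levels $(\alpha,\beta)$ that never stops later than the conservative SPRT. They compare it with the approximate SPRT by simulation and do not bound its distance to $N_h$.

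\paragraph{Outline of the paper and our contributions}
Our correction uses the same information as boosting, but involves no root finding.
\begin{itemize}[leftmargin=*,itemsep=1pt]
\item Section~\ref{sec:one} improves any test supermartingale for all $\alpha$ at once (Theorem~\ref{thm:one}).
\item Section~\ref{sec:two} defines the \emph{tail SPRT}. It has levels $(\alpha,\beta)$ and never stops later than the approximate SPRT (Theorem~\ref{thm:two}).
\item Section~\ref{sec:size} contains the main results. Under log-concavity the tail SPRT needs at most $W_h+1$ observations on average, which is sharp (Theorem~\ref{thm:plusone}, Proposition~\ref{prop:sharp}). For arbitrary i.i.d.\ data, its worst-case gap to $W_h$ is optimal up to an absolute factor (Theorem~\ref{thm:general}).
\end{itemize}
Section~\ref{sec:ext} gives extensions and Section~\ref{sec:disc} discusses limitations. Table~\ref{tab} summarizes the case $\beta>0$. The proofs are in the supplementary material.

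\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Test & Levels $(\alpha,\beta)$ & Provably never later than & Gaussian $\E_1[\tau]-W_1$\\
\midrule
Conservative SPRT & yes & -- & at least $c\,\delta^{-2}$\\
Boosted SPRT \cite{fr} & yes & conservative SPRT & at least $c\,\delta^{-2}$\\
Tail SPRT & yes & approximate SPRT & at most $1$\\
\bottomrule
\end{tabular}
\caption{Two-sided tests. The last column concerns $\mathcal N(0,1)$ against $\mathcal N(\delta,1)$. The lower bounds hold for small $\delta$, with $c=c(\alpha,\beta)>0$ (Proposition~\ref{prop:boost}). The upper bound holds for all $\delta,\alpha,\beta$.}\label{tab}
\end{table}

\paragraph{Comparison to existing work}
Siegmund's corrected thresholds \cite{siegmund} are justified asymptotically. Exact thresholds are known in special models, such as phase-type families \cite{aai}. De la Pe\~na et al.\ \cite{dlp} decompose the slack in Ville's inequality and use the decomposition to certify lower constant thresholds. Ramdas et al.\ \cite{rrlk} obtain admissible $p$-values from the law of an all-time extremum. These methods use the law of the process over many steps. Brannath and Fischer \cite{bf} exhaust a given level step by step, using recursive combination tests. For the sample size, Lorden's inequality \cite{lorden} gives $\E_1[\tau_{\mathrm{approx}}]\leq W_1+\E_1[(Z_1^+)^2]/I_1^2$ when $\beta=0$. In the Gaussian problem with small $\delta$, this remainder is about $2\delta^{-2}$.

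The tail average used below is the Hardy--Littlewood maximal function. Its connection with maxima of martingales is due to Blackwell and Dubins \cite{bd}, Dubins and Gilat \cite{dg}, and Az\'ema and Yor \cite{ay}. Our error calculations follow the conditional error principle \cite{ms}. For Gaussian data, a randomized test with the guarantee $W_h+1$ can also be obtained by the familiar device of filling in Brownian bridges between the observations. Our test does not rely on Gaussian structure and needs no randomization for continuous likelihood ratios.

\section{Improving test martingales at all levels simultaneously}\label{sec:one}

Let $(M_t)$ be a test supermartingale, that is, a nonnegative $\Pb_0$-supermartingale with $M_0=1$ for some filtration $(\F_t)$. In this section the data are arbitrary, and $L_t=M_t/M_{t-1}$ with $0/0=0$. By Ville's inequality \cite{ville}, the time $\tau_M=\inf\{t:M_t\geq1/\alpha\}$ satisfies $\Pb_0(\tau_M<\infty)\leq\alpha$.

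Let $q_t$ be the nonincreasing conditional quantile function of $L_t$, and let $Q_t$ be its integral:
\[
q_t(u)=\inf\{y\geq0:\Pb_0(L_t>y\mid\F_{t-1})\leq u\},\qquad Q_t(u)=\int_0^uq_t(v)\,dv .
\]
The conditional $p$-value of $L_t$ is
\[
U_t=\big[\Pb_0(L_t>y\mid\F_{t-1})+\xi_t\,\Pb_0(L_t=y\mid\F_{t-1})\big]_{y=L_t}.
\]
Here $\xi_t$ is an independent uniform variable, which we include in $\F_t$ and which matters only at atoms. Given $\F_{t-1}$, the variable $U_t$ is uniform under $\Pb_0$, and $L_t=q_t(U_t)$ almost surely. We set $M_0\up=1$ and
\begin{equation}\label{eq:up}
M_t\up=M_{t-1}\frac{Q_t(U_t)}{U_t},\qquad \tau_\alpha=\inf\{t:M_t\up\geq1/\alpha\}.
\end{equation}
Thus the latest factor is replaced by its null average over all outcomes at least as extreme as the observed one. The earlier factors are unchanged, and $M_t\up$ does not depend on $\alpha$.

\begin{theorem}\label{thm:one}
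For every test supermartingale and every $\alpha\in(0,1)$, the following hold.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $M_t\up\geq M_t$ for all $t$, and hence $\tau_\alpha\leq\tau_M$.
\item The process $M_t^\alpha=M_t\ind\{t<\tau_\alpha\}+\alpha^{-1}\ind\{t\geq\tau_\alpha\}$ is a test supermartingale with $M_t^\alpha\geq M_t$ for $t<\tau_M$. Hence $\Pb_0(\tau_\alpha<\infty)\leq\alpha$, and $p_t=1/\max_{s\leq t}M_s\up$ is an anytime-valid $p$-value.
\item If $(M_t)$ is a martingale that tends to zero $\Pb_0$-a.s., then $\Pb_0(\tau_\alpha<\infty)=\alpha$, and $\lim_tp_t$ is uniform. Moreover, every stopping time $\sigma\leq\tau_\alpha$ with $\Pb_0(\sigma<\infty)\leq\alpha$ equals $\tau_\alpha$ $\Pb_0$-a.s.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) give the conclusions of \cite[Theorem~1]{fr} for all levels from a single statistic. The hypothesis of (iii) holds for $(\Lambda_t)$ in the i.i.d.\ setting. The theorem rests on a cancellation: on the event of rejection at time $t$, the overshoots and undershoots of $M_t$ around $1/\alpha$ have conditional mean zero in total.

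\begin{remark}
The process $(M_t\up)$ is in general not an e-process, so $(M_t)$ or $(M_t^\alpha)$ should be used for combining evidence. Setting $\xi_t=1$ can only decrease $M_t\up$. This gives a nonrandomized level-$\alpha$ test that still satisfies (i).
\end{remark}

\section{Improving Wald's two-sided approximate SPRT}\label{sec:two}

Now let $\Pb_0,\Pb_1$ be two laws for the whole data sequence that agree on $\F_0$ and are mutually absolutely continuous on each $\F_t$. Let $\Lambda_t=\prod_{i\leq t}L_i$ be their likelihood ratio on $\F_t$, and define $U_t,Q_t$ as above. Then $Q_t(u)=\Pb_1(U_t\leq u\mid\F_{t-1})$. The likelihood ratios of the two tails give
\begin{equation}\label{eq:updown}
\Lambda_t\up=\Lambda_{t-1}\frac{Q_t(U_t)}{U_t},\qquad
\Lambda_t\dn=\Lambda_{t-1}\frac{1-Q_t(U_t)}{1-U_t}.
\end{equation}
For example, for $\mathcal N(0,1)$ against $\mathcal N(\delta,1)$ with $\delta>0$, we have $U_t=\Phi(-X_t)$ and
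\[
\Lambda_t\up=\Lambda_{t-1}\frac{\Phi(\delta-X_t)}{\Phi(-X_t)},\qquad
\Lambda_t\dn=\Lambda_{t-1}\frac{\Phi(X_t-\delta)}{\Phi(X_t)}.
\]
Algorithm~\ref{alg} compares these statistics with Wald's thresholds \eqref{eq:AB}.

\begin{algorithm}[h]
\caption{The tail SPRT}\label{alg}
\begin{algorithmic}[1]
\State Sample until $\tau=\inf\{t\geq1:\Lambda_t\up\geq A\text{ or }\Lambda_t\dn\leq B\}$.
\State Reject $H_0$ if $U_\tau\leq(\Lambda_{\tau-1}-B)/(A-B)$, and accept $H_0$ otherwise.
\end{algorithmic}
\end{algorithm}

When the two stopping regions are disjoint, the second line simply rejects if $\Lambda_\tau\up\geq A$ and accepts if $\Lambda_\tau\dn\leq B$. They meet only when the next observation alone is informative enough to finish the test, and then the second line is a Neyman--Pearson test. For $\beta=0$ we recover \eqref{eq:up}.

\begin{theorem}\label{thm:two}
The tail SPRT has levels $(\alpha,\beta)$ and satisfies $\tau\leq\tau_{\mathrm{approx}}$. If $\tau$ is $\Pb_0$-a.s.\ finite, its type I error is exactly $\alpha$.
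\end{theorem}

\section{Approaching the optimal sample size}\label{sec:size}

\subsection{Log-concave log-likelihood ratios}

Write $I_{1,t}=\E_1[Z_t\mid\F_{t-1}]$ and $I_{0,t}=-\E_0[Z_t\mid\F_{t-1}]$.

\begin{theorem}\label{thm:plusone}
In the setting of Section~\ref{sec:two}, suppose that each $Z_t$ has a log-concave Lebesgue density given $\F_{t-1}$ under $\Pb_1$. Then
\[
\E_1\Big[\sum_{t=1}^{\tau-1}I_{1,t}\Big]\leq\kl(1-\beta,\alpha),\qquad
\E_0\Big[\sum_{t=1}^{\tau-1}I_{0,t}\Big]\leq\kl(1-\alpha,\beta).
\]
In particular, for i.i.d.\ data and all $\alpha,\beta$,
\begin{equation}\label{eq:plusone}
W_h\leq N_h\leq\E_h[\tau]\leq W_h+1\qquad(h\in\{0,1\}).
\end{equation}
\end{theorem}

The assumption holds for any two members of an exponential family whose sufficient statistic has a log-concave density. Examples are Gaussian means, exponential rates, gamma scales with shape at least one, and Weibull scales. The theorem also has a consequence for the classical test.

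\begin{corollary}\label{cor}
Let the data be i.i.d.\ and let $Z_1$ have a log-concave density. Every SPRT with thresholds $0<\gamma_0<1<\gamma_1<\infty$ and actual error probabilities $\alpha',\beta'$ has expected sample size under $\Pb_h$ between $W_h(\alpha',\beta')$ and $W_h(\alpha',\beta')+1$.
\end{corollary}

No test improves the constant in \eqref{eq:plusone}, and boosting does not attain it even when $\beta=0$.

\begin{proposition}\label{prop:sharp}
Let $\Pb_0$ and $\Pb_1$ be exponential with means $1$ and $m>1$, and let $\beta=0$ and $\alpha<1/m$. If $\tau_\boost$ is the boosted power-one SPRT of \cite{fr}, then
\[
N_1=\E_1[\tau]=W_1+1<\E_1[\tau_\boost].
\]
\end{proposition}

For $\beta>0$ the difference is much larger.

\begin{proposition}\label{prop:boost}
Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and test $\mathcal N(0,1)$ against $\mathcal N(\delta,1)$. There is $c(\alpha,\beta)>0$ such that, for all sufficiently small $\delta>0$, every two-sided boosted SPRT of \cite[Theorem~6]{fr} satisfies $\E_1[\tau_\boost]\geq W_1+c(\alpha,\beta)\,\delta^{-2}$.
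\end{proposition}

Here $W_1=2\,\kl(1-\beta,\alpha)\,\delta^{-2}$. For weak signals, the tail SPRT therefore saves a fixed fraction of the observations that the boosted SPRT uses.

\begin{remark}\label{rem:bounded}
If the data are i.i.d.\ and $Z_1$ takes values in an interval of length $w$, the same proof gives $\E_h[\tau]\leq W_h+w^2/(8I_h)$. For two Bernoulli laws whose means tend to $p\in(0,1)$, the remainder tends to $1/(4p(1-p))$.
\end{remark}

\subsection{Arbitrary distributions}

One would like \eqref{eq:plusone}, perhaps with a larger constant, for every pair of distributions. This is false for every test. The correct replacement for the constant is
\begin{equation}\label{eq:kappa}
\kappa_1=\frac{\E_1[\min(Z_1^4,Z_1^2);\,Z_1>0]+\E_0[\min(Z_1^4,1);\,Z_1<0]}{I_1^2}.
\end{equation}

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that, for i.i.d.\ data from any mutually absolutely continuous $\Pb_0,\Pb_1$ with $0<I_1<\infty$,
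\[
c\,\kappa_1\;\leq\;\sup_{\alpha,\beta}\,(N_1-W_1)\;\leq\;\sup_{\alpha,\beta}\,(\E_1[\tau]-W_1)\;\leq\;76\,\kappa_1 .
\]
This includes the case $\kappa_1=\infty$. The statement with the hypotheses exchanged holds for the same test, with the suprema restricted to $\beta>0$.
\end{theorem}

In a regular one-parameter exponential family, $\kappa_1$ stays bounded as the alternative approaches the null, whereas Lorden's remainder grows like $1/I_1$. For Bernoulli means $\varepsilon$ and $2\varepsilon$, on the other hand, $\kappa_1$ has order $1/\varepsilon$. So no absolute constant can replace it.

\subsection{Exact optimality is impossible online}

The tail SPRT and the boosted SPRT are \emph{online}. They use only the observed data, their own randomization, and the pairs of conditional laws announced along the observed path. This is what makes them applicable in the forecaster--skeptic protocol of \cite[Section~6.1]{fr}. Could an online test always be within a constant of the true optimum, even where Wald's bound is out of reach? The answer is no.

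\begin{proposition}\label{prop:online}
Let $\alpha=2^{-9}$, $\beta=0$ and $0<I\leq1/5$. There are two models in which a fair coin is observed at time zero and, given the coin, the data are i.i.d.\ with $I_1=I$ and $\kappa_1\leq6/I$, such that the following holds. Every online test with levels $(\alpha,\beta)$ in both models exceeds, in one of them, that model's optimal expected sample size under $\Pb_1$ by at least $1/(11I)$.
\end{proposition}

By Theorem~\ref{thm:general}, applied conditionally on the coin, the tail SPRT has excess $O(1/I)$ in both models. Its order is therefore optimal here among online tests.

\section{Extensions and applications}\label{sec:ext}

\subsection{One-sided composite hypotheses}

\begin{proposition}\label{prop:mlr}
Let the data be i.i.d.\ from densities $p_\theta$ with common support, such that $p_{\theta''}/p_{\theta'}$ is nondecreasing whenever $\theta''\geq\theta'$.
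\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If $L_t=p_{\theta_t}(X_t)/p_{\theta_0}(X_t)$ with predictable $\theta_t\geq\theta_0$, then the test \eqref{eq:up} computed under $\theta_0$ has level $\alpha$ for every $\theta\leq\theta_0$.
\item The tail SPRT of $\theta_0$ against $\theta_1>\theta_0$ has type I error at most $\alpha$ for every $\theta\leq\theta_0$, and type II error at most $\beta$ for every $\theta\geq\theta_1$.
\end{enumerate}
\end{proposition}

\subsection{Confidence sequences and conformal martingales}

Suppose that $(M_t^\theta)$ is a test supermartingale under each parameter value $\theta$. Inverting \eqref{eq:up} gives a confidence sequence contained in the usual one. Under the hypothesis of Theorem~\ref{thm:one}(iii), its simultaneous coverage is exactly $1-\alpha$.

A conformal martingale \cite{vovk} tests exchangeability through conformal $p$-values $U_t$, which are i.i.d.\ uniform under the null. Take the factors $L_t=\varepsilon_tU_t^{\varepsilon_t-1}$ with any predictable $\varepsilon_t\in(0,1)$. Then $Q_t(u)=u^{\varepsilon_t}$ and $M_t\up=M_t/\varepsilon_t$. One may therefore reject as soon as $M_t\geq\varepsilon_t/\alpha$.

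\section{Discussion}\label{sec:disc}

Like boosting, our correction requires the conditional null law of the next factor, or a least favorable one. We do not claim that the tail SPRT stops before the boosted SPRT on every path, or that it is faster on average in every model. It is also not exactly optimal in general. If exact SPRT thresholds are available, they can save up to one further observation under log-concavity, and possibly more for rare-event data.

For discrete data, the two-sided test uses randomization at atoms. The constants in Theorem~\ref{thm:general} are not optimized, and its lower bound concerns the least favorable levels rather than each pair $(\alpha,\beta)$.

\section{Summary}

Replacing the latest factor by a tail likelihood ratio removes the effect of overshoot on the error guarantees. For power-one tests, it does so at all levels at once. With Wald's thresholds, it gives a valid test that never stops later than the approximate SPRT. That test is within one observation of optimal under log-concavity, and its worst-case gap to Wald's bound has the optimal order for all i.i.d.\ data.

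\clearpage
\begin{center}{\Large\bfseries Supplementary material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\section{Proofs of error control}

Since $q_t$ is nonincreasing, the functions $Q_t(u)/u$ and $(Q_t(1)-Q_t(u))/(1-u)$ are continuous and nonincreasing. The value $q_t(u)$ lies between them. Hence $M_t\leq M_t\up$ and $\Lambda_t\dn\leq\Lambda_t\leq\Lambda_t\up$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Part (i) was just shown. Condition on $\F_{t-1}$ and suppose that $\tau_\alpha\geq t$, so $M_{t-1}<1/\alpha$. The function $u\mapsto M_{t-1}Q_t(u)/u$ is continuous, nonincreasing, and smaller than $1/\alpha$ at $u=1$. Therefore $\{\tau_\alpha=t\}=\{U_t\leq r\}$ for some $r\in[0,1)$ with $M_{t-1}Q_t(r)=r/\alpha$. It follows that
\[
\E_0[M_t^\alpha-M_t\mid\F_{t-1}]=\int_0^r\big(\alpha^{-1}-M_{t-1}q_t(u)\big)\,du=0 .
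\]
After $\tau_\alpha$ the process $(M_t^\alpha)$ is constant. So it is a supermartingale, and it is a martingale if $(M_t)$ is. For $t<\tau_M$ we have $M_t<1/\alpha$, so $M_t^\alpha\geq M_t$. Ville's inequality completes (ii).

In (iii), $(\alpha M_t^\alpha)$ is a bounded martingale with limit $\ind\{\tau_\alpha<\infty\}$. Thus $\Pb_0(\tau_\alpha<\infty\mid\F_t)=\alpha M_t^\alpha$, and $t=0$ gives the level. Uniformity follows from
\[
\{\lim p_t<\alpha\}\subseteq\{\tau_\alpha<\infty\}\subseteq\{\lim p_t\leq\alpha\}.
\]
Finally, suppose that $\{\sigma=t<\tau_\alpha\}$ has positive probability for some $t$. On this event $\Pb_0(\tau_\alpha=\infty\mid\F_t)=1-\alpha M_t>0$. Then $\Pb_0(\sigma<\infty)>\Pb_0(\tau_\alpha<\infty)=\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The inequality $\tau\leq\tau_{\mathrm{approx}}$ follows from $\Lambda_t\dn\leq\Lambda_t\leq\Lambda_t\up$. For positive $x\in[B,A]$, put
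\[
\pi_0(x)=\frac{x-B}{A-B},\qquad\pi_1(x)=\frac{A\pi_0(x)}{x}.
\]
Both functions are nondecreasing, equal $1$ at $A$, and vanish at $B$ if $B>0$. Direct calculation gives $\pi_0(1)=\alpha$, $\pi_1(1)=1-\beta$ and, for $B<x<A$,
\begin{equation}\label{eq:pi}
\frac{\pi_1(x)}{\pi_0(x)}=\frac Ax,\qquad\frac{1-\pi_1(x)}{1-\pi_0(x)}=\frac Bx .
\end{equation}
Let $\psi\in\{0,1\}$ indicate rejection. Set $\Pi_{h,t}=\pi_h(\Lambda_t)$ for $t<\tau$ and $\Pi_{h,t}=\psi$ for $t\geq\tau$. We show that $(\Pi_{0,t})$ is a $\Pb_0$-martingale and that $(\Pi_{1,t})$ is a $\Pb_1$-submartingale.

Work conditionally on $\F_{t-1}$ with $\tau\geq t$, and put $x=\Lambda_{t-1}\in(B,A)$. By monotonicity,
\[
R:=\{\Lambda_t\up\geq A\}=\{U_t\leq r\},\qquad F:=\{\Lambda_t\dn\leq B\}=\{U_t\geq r'\}
\]
for some $r\in[0,1)$ and $r'\in(0,1]$. By continuity,
\begin{equation}\label{eq:balance}
x\Pb_1(R)=A\Pb_0(R),\qquad x\Pb_1(F)=B\Pb_0(F).
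\end{equation}
If $B=0$, then $F$ is a null event, and all terms involving it are omitted from now on. There are two cases.

\emph{Case 1: $Q_t(\pi_0(x))<\pi_1(x)$.} By \eqref{eq:pi}, $r<\pi_0(x)<r'$. The test thus rejects on $R$, accepts on $F$, and otherwise continues. Let $Y$ equal $A$ on $R$, $B$ on $F$, and $\Lambda_t$ otherwise, so that $\Pi_{h,t}=\pi_h(Y)$. By \eqref{eq:balance}, $\E_1[g(Y)]=\E_0[Yg(Y)]/x$ for all $g\geq0$. Taking $g=1$ gives $\E_0[Y]=x$. Hence
\[
\E_0[\pi_0(Y)]=\pi_0(x),\qquad\E_1[\pi_1(Y)]=\frac Ax\,\E_0[\pi_0(Y)]=\pi_1(x).
\]

\emph{Case 2: $Q_t(\pi_0(x))\geq\pi_1(x)$.} By \eqref{eq:pi}, $r'\leq\pi_0(x)\leq r$, so $\tau=t$. Here $\E_0[\psi]=\pi_0(x)$ and $\E_1[\psi]=Q_t(\pi_0(x))\geq\pi_1(x)$.

This proves the claim. Unconditionally, for every $n$,
\[
\Pb_0(\tau\leq n,\psi=1)\leq\E_0[\Pi_{0,n}]=\alpha,\qquad
\Pb_1(\tau\leq n,\psi=0)\leq1-\E_1[\Pi_{1,n}]\leq\beta .
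\]
If $\tau$ is $\Pb_0$-a.s.\ finite, bounded convergence gives $\E_0[\psi]=\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mlr}]
Given $\F_{t-1}$, the variables $M_t^\alpha$, $\Pi_{0,t}$ and $\Pi_{1,t}$ are nonincreasing functions of $U_t$. For fixed $\xi_t$, the variable $U_t$ is nonincreasing in $X_t$, and $X_t$ is stochastically increasing in $\theta$. The conditional means of the three variables are therefore nondecreasing in $\theta$. Thus $(M_t^\alpha)$ and $(\Pi_{0,t})$ are supermartingales for $\theta\leq\theta_0$, and $(\Pi_{1,t})$ is a submartingale for $\theta\geq\theta_1$. The error bounds follow as above.
\end{proof}

\section{Proofs for log-concave log-likelihood ratios}

Suppose that $\beta>0$. Exchanging the hypotheses, and replacing $\xi_t$ by $1-\xi_t$, maps $(\Lambda\up,\Lambda\dn,A,B)$ to $(1/\Lambda\dn,1/\Lambda\up,1/B,1/A)$. This leaves $\tau$ unchanged. It also preserves log-concavity, because the two densities of $Z_t$ differ by the factor $e^{-z}$. For $\beta=0$ we have $\kl(1-\alpha,\beta)=\infty$. It therefore suffices to bound sample sizes under $\Pb_1$.

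From now on $\Pb=\Pb_1$, $\E=\E_1$, $S_t=\log\Lambda_t$, $a=\log A$ and $b=\log B$. For i.i.d.\ data we write $I=I_1$ and $\kappa=\kappa_1$, and $Z$ is a generic increment. The function
\[
\phi(z)=z-1+e^{-z}\geq0
\]
then satisfies $\E[\phi(s+Z)]=\phi(s)+I$, since $\E[e^{-Z}]=1$. We use Chebyshev's association inequality several times: two monotone functions of one variable are nonnegatively correlated if they move in the same direction, and nonpositively correlated otherwise.

Conditionally on $\F_{t-1}$, define for an event $G$ of positive probability
\[
K(G)=\E[Z_t\mid G]+\log\E[e^{-Z_t}\mid G]\geq0 .
\]
On $\{\tau\geq t\}$, put $\ell_t=\Pb(R)K(R)+\Pb(F)K(F)$ in Case~1, where null events contribute zero, and put $\ell_t=I_{1,t}$ in Case~2.

\begin{lemma}\label{lem:step}
Suppose that every $I_{1,t}$ is finite. There is a nonnegative integrable adapted process $(V_t)$ with $V_0=\kl(1-\beta,\alpha)$ and
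\[
(I_{1,t}-\ell_t)\ind\{\tau\geq t\}\leq V_{t-1}-\E[V_t\mid\F_{t-1}].
\]
\end{lemma}

\begin{proof}
Let $v(x)=\kl(\pi_1(x),\pi_0(x))\geq0$ and $V_t=v(\Lambda_t)\ind\{\tau>t\}$. By \eqref{eq:pi},
\[
v(x)=\pi_1(x)\,a+(1-\pi_1(x))\,b-\log x ,
\]
where the middle term is absent if $B=0$. If $B>0$, then $v$ is bounded and $v(A)=v(B)=0$. If $B=0$, then $v(A)=0$ and $V_t\leq a+1/\Lambda_t$. In either case $V_t$ is integrable.

In Case~2 the inequality reads $0\leq V_{t-1}$. In Case~1 we have $V_t=v(Y)$ and $\E[\pi_1(Y)]=\pi_1(x)$, so $v(x)-\E[v(Y)]=\E[\log(Y/x)]$. By \eqref{eq:balance}, $\log(Y/x)=-\log\E[e^{-Z_t}\mid G]$ on $G\in\{R,F\}$. Elsewhere $\log(Y/x)=Z_t$. Hence $\E[\log(Y/x)]=I_{1,t}-\ell_t$.
\end{proof}

The contraction in the next proof is a known property of laws with increasing hazard rate \cite{bcr}.

\begin{lemma}\label{lem:lc}
If $Z$ has a log-concave density and $\E[e^{-Z}]=1$, then $K(G)\leq\E[Z]$ for every event $G=\{Z\geq z_0\}$ or $G=\{Z\leq z_0\}$ of positive probability.
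\end{lemma}

\begin{proof}
Let $G=\{Z\geq z_0\}$ and $p=\Pb(G)$. Let $H$ be the survival function of $Z$ and $\lambda=|H'|/H$. Log-concavity implies that $\lambda$ is nondecreasing. On the interior of the support, put $g(z)=H^{-1}(pH(z))\geq z$. Then $g(Z)$ has the law of $Z$ given $G$, and
\[
g'(z)=\lambda(z)/\lambda(g(z))\in[0,1].
\]
For $G=\{Z\leq z_0\}$, take $H$ to be the distribution function. Then $\lambda$ is nonincreasing and $g(z)\leq z$, so again $g'\in[0,1]$.

In both cases $g(z)$ and $z-g(z)$ are nondecreasing. The association inequality and Jensen's inequality give
\[
1=\E[e^{-Z}]\geq\E[e^{-g(Z)}]\;\E[e^{-(Z-g(Z))}]\geq\E[e^{-g(Z)}]\,e^{\E[g(Z)]-\E[Z]} .
\]
Taking logarithms proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plusone} and Remark~\ref{rem:bounded}]
The events $R$ and $F$ are tails of $Z_t$. So Lemma~\ref{lem:lc} gives $\ell_t\leq I_{1,t}\Pb(\tau=t\mid\F_{t-1})$ in Case~1. In Case~2 this holds with equality. By Lemma~\ref{lem:step},
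\[
\E[I_{1,t}\ind\{\tau>t\}]\leq\E[V_{t-1}]-\E[V_t].
\]
Summing over $t$ proves the first claim. Then \eqref{eq:plusone} follows from \eqref{eq:wald} and Theorem~\ref{thm:two}.

For i.i.d.\ data, summing Lemma~\ref{lem:step} gives, without log-concavity,
\begin{equation}\label{eq:sum}
I\,\E[\tau]-\kl(1-\beta,\alpha)\leq\E\Big[\sum_{t\leq\tau}\ell_t\Big].
\end{equation}
In the setting of Remark~\ref{rem:bounded}, Hoeffding's lemma gives $K(G)\leq w^2/8$ for every $G$, and in particular $I\leq w^2/8$. So $\ell_t\leq(w^2/8)\Pb(\tau=t\mid\F_{t-1})$, and the right side of \eqref{eq:sum} is at most $w^2/8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Both errors are positive, and $\alpha'\leq(1-\beta')/\gamma_1<1-\beta'$. By the Wald--Wolfowitz theorem \cite{ww48}, the SPRT minimizes both expected sample sizes among tests with levels $(\alpha',\beta')$ and finite expected sample sizes. Compare it with the tail SPRT at these levels and use \eqref{eq:plusone}.
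\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Under $\Pb_1$, the variable $Z+\log m$ is exponential with mean $m-1$, and $I=\phi(-\log m)$. Let $\sigma$ be the stopping time of a test with levels $(\alpha,0)$ and $\E[\sigma]<\infty$. Such a test never accepts, so $\E[e^{-S_\sigma}]=\Pb_0(\sigma<\infty)\leq e^{-a}$. With Wald's identity this gives
\begin{equation}\label{eq:phi}
I\,\E[\sigma]-a\geq\E[\phi(S_\sigma-a)].
\end{equation}
Put $g(s)=\phi(\max(s-a,-\log m))\leq\phi(s-a)$. For $s\leq a$, memorylessness gives $\E[g(s+Z)]=I\geq g(s)$. For $s>a$, we have $\E[g(s+Z)]=g(s)+I$. Hence $(g(S_t))$ is a submartingale. Optional stopping applies because $g$ is Lipschitz and $\E[\sigma]<\infty$. The right side of \eqref{eq:phi} is therefore at least $g(0)=I$. So $N_1\geq W_1+1$, and \eqref{eq:plusone} gives both equalities.

The boosted test stops when $S_t\geq c_t:=a-\sum_{i\leq t}\log\lambda_i$, where $\lambda_i$ are its predictable boosting factors. Each $\lambda_i$ exceeds one because $L_i$ is unbounded. Stopping is never conditionally certain, since the boosted process is a supermartingale. By memorylessness,
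\[
\E[\phi(S_{\tau_\boost}-a)]=I+\E[\phi(c_{\tau_\boost}+\log m-a)].
\]
Now $c_1$ is deterministic, $(c_t)$ is strictly decreasing, and $0<\Pb(\tau_\boost=1)<1$. So $c_{\tau_\boost}$ is not constant, and the last expectation is positive. Apply \eqref{eq:phi}.
\end{proof}

\section{Proofs for arbitrary distributions}

We express the gap to Wald's bound as the area between two functions, in the spirit of the potential-theoretic approach to Skorokhod embedding \cite{cw}. Let $k(x)=(1-e^{-x})^+$, so that $\phi(x)=\int_0^xk$ for $x\geq0$. Since $k$ is concave on $[0,\infty)$ and $\phi$ is convex, we have for $x,y\geq0$ and $\gamma\geq1$
\begin{equation}\label{eq:facts}
\begin{gathered}
k(\gamma x)\leq\gamma k(x),\qquad\gamma\phi(x)\leq\phi(\gamma x)\leq\gamma^2\phi(x),\qquad xk(x)\leq2\phi(x),\\
\phi(x+y)\leq2\phi(x)+2\phi(y),\qquad e^{-x}x^2/2\leq\phi(x)\leq x^2/2\leq\phi(-x).
\end{gathered}
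\end{equation}
Define $j(z)=\E[k(Z-z)]-k(-z)$. Using $\E[e^{-Z}]=1$, we obtain for $y\geq0$
\begin{equation}\label{eq:j}
j(y)=\E[(1-e^{y-Z})^+],\qquad j(-y)=\E[(e^{-y-Z}-1)^+]=\E_0[(e^{-y}-e^{Z})^+].
\end{equation}
Integration gives
\begin{equation}\label{eq:tails}
\int_y^\infty j=\E[\phi((Z-y)^+)],\qquad\int_{-\infty}^{-y}j=\E[\phi((Z+y)\wedge0)].
\end{equation}
Thus $j/I$ is a probability density, and it is unimodal with mode $0$. Let $J$ be an independent variable with this density.

For a stopping time $\sigma$ with $\E[\sigma]<\infty$, define the measure
\[
\mu_\sigma(\cdot)=I\,\E\Big[\sum_{0\leq t<\sigma}\ind\{S_t\in\cdot\}\Big].
\]
Let $f_\sigma$ be the density of its convolution with the law of $J$. Since $\E[k(x+Z-s)]-k(x-s)=j(s-x)$ and $k$ is bounded, telescoping gives
\begin{equation}\label{eq:f}
f_\sigma(s)=\E\Big[\sum_{0\leq t<\sigma}j(s-S_t)\Big]=\E[k(S_\sigma-s)]-k(-s).
\end{equation}
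Finally, put
\[
\omega(s)=\big(\min(1,e^s)-\beta-\alpha e^s\big)^+ .
\]
This function equals $(1-\beta)k(a-s)$ for $s\geq0$ and $(1-\alpha)e^sk(s-b)$ for $s\leq0$. It is largest at $0$ and vanishes outside $[b,a]$. Consequently,
\begin{equation}\label{eq:omega}
\omega(s)\leq\min\{k(a-s),k(s-b)\},\qquad\int\omega=\kl(1-\beta,\alpha).
\end{equation}

\begin{lemma}\label{lem:cover}
Let a test with levels $(\alpha,\beta)$ have stopping time $\sigma$ with $\E[\sigma]<\infty$. Then $f_\sigma\geq\omega$ and
\[
\Delta:=I\,(\E[\sigma]-W_1)=\int(f_\sigma-\omega).
\]
Moreover, for every interval $[s,s']$ and every $m>0$,
\begin{equation}\label{eq:occ}
\Pb(|J|\leq m)\,\mu_\sigma[s,s']\leq\int_{s-m}^{s'+m}\omega+\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the event of rejection. Then
\[
\E[k(S_\sigma-s)]\geq\E[1-e^{s-S_\sigma};G]=\Pb_1(G)-e^s\Pb_0(G)\geq1-\beta-\alpha e^s .
\]
Together with \eqref{eq:f} and $f_\sigma\geq0$, this gives $f_\sigma\geq\omega$. The identity follows from $\int f_\sigma=I\,\E[\sigma]$. The left side of \eqref{eq:occ} is at most $\int_{s-m}^{s'+m}f_\sigma$.
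\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Assume that $\kappa<\infty$. Since $\E[\tau]\leq\E[\tau_{\mathrm{approx}}]<\infty$, Lemma~\ref{lem:cover} applies to $\tau$ with $\Delta<\infty$. As in Lorden's argument \cite{lorden}, we bound the excess in terms of itself.

\emph{Step 1: a scale.} Put $\rho=\E[\phi(|J|)]$. By \eqref{eq:j},
\[
I\rho=\E\Big[\int_0^Z\phi(y)(1-e^{y-Z})\,dy;\,Z>0\Big]+\E_0\Big[\int_0^{|Z|}\phi(y)(e^{-y}-e^{Z})\,dy;\,Z<0\Big].
\]
The first integral is at most $\min(Z^4/24,Z^2/2)$, and the second is at most $\min(Z^4/24,1/2)$. Hence $\rho\leq I\kappa/2$. Choose $m>0$ with $\phi(m)=4\rho$. Markov's inequality gives $\Pb(|J|>m)\leq1/4$.

\emph{Step 2: one observation.} Condition on $\F_{t-1}$ and suppose that Case~1 holds. Put
\[
d=a-S_{t-1},\qquad d'=S_{t-1}-b,\qquad u=\max(d/3,m),\qquad u'=\max(d'/3,m).
\]
By \eqref{eq:balance}, $\E[e^{-Z};R]=e^{-d}\Pb(R)$ and $\E[e^{-Z};F]=e^{d'}\Pb(F)$. Therefore
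\begin{align*}
\Pb(R)K(R)&=\E[Z-d;R]=\E[\phi(Z)-\phi(d);R],\\
\Pb(F)K(F)&=\E[Z+d';F]=\E[\phi(Z+u')-\phi(u'-d');F].
\end{align*}
For all real $z$, the integrands satisfy
\begin{align*}
\phi(z)-\phi(d)&\leq\phi(z\wedge0)+\phi(3m)+\tfrac32\phi((z-u)^+),\\
\phi(z+u')-\phi(u'-d')&\leq2\phi(z^+)+\phi(3m)+\phi((z+u')\wedge0).
\end{align*}
For the first line, use $\phi(3u)-\phi(d)\leq\phi(3m)$, and integrate the inequality $k(x)\leq\frac32k(x-u)$ over $3u\leq x\leq z$. The second line is clear if $z+u'<0$. Otherwise use $\phi(z+u')\leq2\phi(z^+)+2\phi(u')$. By \eqref{eq:facts}, the term $2\phi(u')$ is at most $\phi(3m)$ if $u'=m$, and at most $\phi(-2u')=\phi(u'-d')$ if $u'=d'/3$.

The association inequality in the variable $U_t$ gives $\E[\phi(Z\wedge0);R]\leq I\,\Pb(R)$ and $\E[\phi(Z^+);F]\leq I\,\Pb(F)$. With \eqref{eq:tails} we obtain
\[
\ell_t\leq\big(2I+\phi(3m)\big)\Pb(\tau=t\mid\F_{t-1})+\tfrac32I\big(\Pb(J>u)+\Pb(J<-u')\big).
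\]
This also holds in Case~2, where $\ell_t=I$ and $\tau=t$.

\emph{Step 3: summation.} The measure $\mu_\tau$ is carried by $(b,a)$. So \eqref{eq:sum} yields
\[
\Delta\leq2I+\phi(3m)+\tfrac32\E\big[\mu_\tau[a-3J,a];\,J>m\big]+\tfrac32\E\big[\mu_\tau[b,b+3|J|];\,J<-m\big],
\]
where the last term is absent if $\beta=0$. By \eqref{eq:occ} and \eqref{eq:omega}, each of these intervals has measure at most
\[
\tfrac43\big(\phi(3|J|+m)+\Delta\big)\leq\tfrac43\big(16\phi(|J|)+\Delta\big).
\]
Since $\phi(3m)\leq36\rho$, we get $\Delta\leq2I+36\rho+32\rho+\Delta/2$. Thus
\[
\E[\tau]-W_1=\Delta/I\leq4+68\kappa .
\]
Finally, $I=\E[\phi(Z);Z>0]+\E_0[e^Z\phi(Z);Z<0]$. The two integrands are at most $\min(Z^2,Z)$ and $\min(Z^2,1)$, respectively. The Cauchy--Schwarz inequality gives $\kappa\geq1/2$, so $4+68\kappa\leq76\kappa$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
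Let $\eta$ be any finite number larger than $I\sup_{\alpha,\beta}(N_1-W_1)$. If there is none, there is nothing to prove. Every pair $b<0<a$ arises from some $(\alpha,\beta)$. So for each such pair, Lemma~\ref{lem:cover} applies to some test with $\Delta\leq\eta$. We write $\mu,f$ for its measure and density. Below, $C_1,C_2,C_3$ are absolute constants.

\emph{Step 1: a tail bound.} Take $a=-b=y/2$, for which $\int\omega=(y/2)\tanh(y/4)\geq\phi(y)/C_1$. By unimodality, the probability that $J$ lies in a given interval of length $y$ is at most $\Pb(|J|\leq y)$. Hence
\[
\eta\geq\int_{[b,a]^c}f\geq\mu(\mathbb R)\,\Pb(|J|>y).
\]
Since $\mu(\mathbb R)\geq\int\omega$, it follows that
\begin{equation}\label{eq:weak}
\Pb(|J|>y)\leq C_1\eta/\phi(y)\qquad(y>0).
\end{equation}
By \eqref{eq:weak} and \eqref{eq:facts},
\begin{equation}\label{eq:far}
y\,\E[k(|J|);|J|>y]=yk(y)\Pb(|J|>y)+y\int_y^\infty e^{-x}\Pb(|J|>x)\,dx\leq4C_1\eta .
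\end{equation}
Choose $m>0$ with $\phi(m)=2C_1\eta$, so that $\Pb(|J|\leq m)\geq1/2$.

\emph{Step 2: the test spends time near both thresholds.} Now take $b=-1$ and $a\geq1$. Then $\alpha\leq1/e$ and $\beta=(1-\alpha)/e$, so both $\beta$ and $1-\beta$ exceed $1/5$. Let $m\leq y\leq a$. For $x>y$, \eqref{eq:occ} and \eqref{eq:omega} give
\[
\mu[a-y-x,a-x]\leq2\big(3y\,k(3x)+\eta\big)\leq18y\,k(x)+2\eta .
\]
Splitting according to whether $J\leq y$, and using \eqref{eq:far}, we obtain
\[
\frac{\phi(y)}5\leq\int_{a-y}^a\omega\leq\int_{a-y}^af=\E\big[\mu[a-y-J,a-J]\big]\leq\mu[a-2y,\infty)+C_2\eta ,
\]
where $C_2=72C_1+2$. The inequality between the outer terms is trivial for $y<m$.

At the lower threshold, $\int_b^{b+y}\omega=\beta\phi(-y)\geq\phi(y)/5$ for $0\leq y\leq1$. The bounds \eqref{eq:omega} and \eqref{eq:far} treat the two sides alike, so the reflected argument applies. Thus
\begin{align*}
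\mu[a-2y,\infty)&\geq\phi(y)/5-C_2\eta\qquad(0\leq y\leq a),\\
\mu(-\infty,b+2y]&\geq\phi(y)/5-C_2\eta\qquad(0\leq y\leq1).
\end{align*}

\emph{Step 3: this time creates mass outside $[b,a]$.} We have
\[
\eta\geq\int_{[b,a]^c}f=\E\big[\mu[a-J,\infty)\big]+\E\big[\mu(-\infty,b-J]\big].
\]
Apply Step~2 with $y=\min(J^+/2,a)$ and with $y=\min(J^-/2,1)$, and then let $a\to\infty$. This gives
\begin{equation}\label{eq:strong}
\E[\phi(J^+/2)]+\E[\phi(\min(J^-/2,1))]\leq C_3\eta .
\end{equation}
By \eqref{eq:j}, the left side multiplied by $I$ equals
\[
\E\Big[\int_0^Z\phi(\tfrac y2)(1-e^{y-Z})\,dy;\,Z>0\Big]+\E_0\Big[\int_0^{|Z|}\phi(\tfrac y2\wedge1)(e^{-y}-e^Z)\,dy;\,Z<0\Big].
\]
Restrict the first integral to $[Z/4,Z/2]$, and the second to $[x/4,x/2]$ with $x=\min(|Z|,1)$. They are then at least
\[
\tfrac Z4\,\phi(\tfrac Z8)\,k(\tfrac Z2)\geq c'\min(Z^4,Z^2)\qquad\text{and}\qquad\tfrac x4\,\phi(\tfrac x8)\,(e^{-x/2}-e^{-x})\geq c'x^4
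\]
for an absolute $c'>0$. So \eqref{eq:strong} gives $c'I\kappa\leq C_3\eta$. Letting $\eta$ decrease to $I\sup(N_1-W_1)$ proves the lower bound. The middle inequality of the theorem follows from Theorem~\ref{thm:two}.
\end{proof}

\section{Proofs of the lower bounds for boosted and online tests}

\begin{proof}[Proof of Proposition~\ref{prop:boost}]
We first restate the test of \cite[Theorem~6]{fr}. For predictable factors $\lambda_t,\lambda_t'\geq1$, put
\[
y_t=\alpha\Lambda_t\prod_{i\leq t}\lambda_i,\qquad y_t'=\beta\Lambda_t^{-1}\prod_{i\leq t}\lambda_i' .
\]
The test stops when $\max(y_t,y_t')\geq1$. Let $T(y,y')=0$ if $y\leq1\leq y'$, and $T(y,y')=\min(y,1)$ otherwise. For $t\leq\tau_\boost$ the factors must satisfy
\begin{equation}\label{eq:constraints}
\E_0[T(y_t,y_t')\mid\F_{t-1}]\leq y_{t-1},\qquad\E_1[T(y_t',y_t)\mid\F_{t-1}]\leq y_{t-1}' .
\end{equation}
The cited theorem states that every such test has levels $(\alpha,\beta)$.

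The convex function $\alpha e^s+\beta e^{-s}$ is smaller than one at $s=0$ and at $s=a$. Choose $\eta>0$ such that it is at most $1-2\eta$ on $[-\eta,a+\eta]$. We claim that, for small $\delta$ and $t\leq\tau_\boost$,
\begin{equation}\label{eq:claim}
y_{t-1}+y_{t-1}'\leq1-\eta\quad\Longrightarrow\quad\max(\lambda_t,\lambda_t')\leq1+\delta^3 .
\end{equation}
Put $\Sigma=\lambda_ty_{t-1}+\lambda_t'y_{t-1}'$. Almost surely,
\[
T(y_t,y_t')+T(y_t',y_t)\geq\min(1,y_t+y_t')\geq e^{-|Z_t|}\min(1,\Sigma).
\]
The two Gaussian laws are within $\delta$ in total variation. So \eqref{eq:constraints} gives $\min(1,\Sigma)\,\E_0[e^{-|Z|}]\leq1-\eta+\delta$, and hence $\Sigma\leq1-\eta/2$ for small $\delta$. On $G=\{|Z_t|\leq\eta/2\}$ we then have $y_t+y_t'<1$. Restricting \eqref{eq:constraints} to $G$ gives $\lambda_t\Pb_1(G)\leq1$ and $\lambda_t'\Pb_0(G)\leq1$. Gaussian tail bounds now prove \eqref{eq:claim}.

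Let $\nu$ be the exit time of $(S_t)$ from $[-\eta,a+\eta]$. By \eqref{eq:claim} and induction, $y_t+y_t'\leq e^\delta(1-2\eta)\leq1-\eta$ whenever $t<\nu$ and $t\leq\delta^{-2}$. So $\tau_\boost\geq\nu$ on the event
\[
H=\{\nu\leq\delta^{-2},\ S_\nu>a+\eta\}.
\]
By Donsker's theorem, $\Pb(H)$ is bounded away from zero as $\delta\to0$. We may assume that $\E[\tau_\boost]<\infty$. By \eqref{eq:f}, $f_\sigma$ increases with $\sigma$. Lemma~\ref{lem:cover} therefore gives
\[
I\,(\E[\tau_\boost]-W_1)\geq\int_a^\infty f_{\tau_\boost\wedge\nu}=\E\big[\phi\big((S_{\tau_\boost\wedge\nu}-a)^+\big)\big]\geq\phi(\eta)\,\Pb(H).
\]
Since $I=\delta^2/2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:online}]
For $\gamma\in\{2,256\}$, let $\mathcal E_\gamma$ be the experiment in which $L_t\in\{1/\gamma,1,\gamma\}$ and
\[
\Pb_1(L_t=\gamma)=\frac{\varepsilon\gamma}{1+\gamma},\qquad\Pb_1(L_t=1/\gamma)=\frac{\varepsilon}{1+\gamma},
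\]
with these two probabilities exchanged under $\Pb_0$. Choose $\varepsilon\in(0,1)$ such that $\varepsilon\frac{\gamma-1}{\gamma+1}\log\gamma=I$. Substitution in \eqref{eq:kappa} gives $\kappa\leq6/I$. After heads, both models use $\mathcal E_2$. After tails, Model~1 uses $\mathcal E_2$ and Model~2 uses $\mathcal E_{256}$.

Consider a test with levels $(2^{-9},0)$ whose stopping time $\sigma$ has finite mean. Put $Y=\Lambda_\sigma/256$. Wald's identity gives $I\,\E[\sigma]/\log2=8+\E[\log_2Y]$, and we call $\E[\log_2Y]$ the cost. Let $\pi_H$ and $\pi_T$ be the conditional means of $1/Y$ under $\Pb_1$ given heads and tails. By a change of measure, the level constraint is $\pi_H+\pi_T\leq1$.

In Model~1, stopping at $Y=2$ is valid and has cost $1$. In Model~2, stop at $Y=4$ after heads. After tails, stop at $Y=256$ with probability $64/255$ and at $Y=1$ otherwise. This test has $\pi_H=1/4$, $\pi_T=3/4$ and cost $1+256/255$.

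On integer powers of $2$, we have $\log_2Y\geq3-4/Y$ and $\log_2Y\geq2-2/Y$. On integer powers of $256$, we have $\log_2Y\geq8-8/Y$. Use the first bound after heads, the other two after tails, and $1-\pi_T\geq\pi_H$. Every valid test then has cost at least $3/2-\pi_H$ in Model~1, and at least $3/2+2\pi_H$ in Model~2.

An online test has the same $\pi_H$ in both models. So in one of them its cost exceeds the optimum by at least
\[
\max\Big\{\frac12-\pi_H,\ \frac12-\frac{256}{255}+2\pi_H\Big\}\geq\frac13\Big(\frac32-\frac{256}{255}\Big)>\frac17 .
\]
This corresponds to more than $\log2/(7I)>1/(11I)$ observations.
\end{proof}

\end{document}
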